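\documentclass[11pt,a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cA}{{\mathcal A}}

\title{A short proof of global bifurcation for the H\'enon problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Amadori's theorems on the global continua of nonradial solutions that leave the curves of radial solutions, positive or nodal, of the H\'enon problem in the ball. The argument rests on two identities. One is satisfied by a power of the radial solution in Emden--Fowler variables, and replaces the asymptotic computation of the Morse index. The other is satisfied by the angular derivative, and replaces Dancer's formula for the index in cones. In the disc the proof applies to any number of nodal zones, and shows that the branches of positive solutions are pairwise disjoint.
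\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^N$, $N\ge2$. The H\'enon problem
\begin{equation}\label{H}
\begin{cases}
-\Delta u=|x|^{\alpha}|u|^{p-1}u & \text{in } B,\\
u=0 & \text{on }\partial B
\end{cases}
\end{equation}
originates in a model for stellar clusters \cite{H}. We fix $\alpha\ge0$, so that the Lane--Emden problem ($\alpha=0$) is included, and let $p$ vary in $(1,p_\alpha)$, where
\[
p_\alpha=\infty\ \text{ if } N=2,\qquad p_\alpha=\frac{N+2+2\alpha}{N-2}\ \text{ if } N\ge3 .
\]
For such $p$ and each $m\ge1$, problem \eqref{H} has a unique radial solution $u_p$ with $m$ nodal zones and $u_p(0)>0$, see \cite{Ni,NN,BWi}.

Positive solutions are radial when $\alpha=0$ \cite{GNN}. For $\alpha>0$ symmetry can break, as was shown for ground states in \cite{SSW} and by bifurcation in \cite{AG14,FN}. Nonradial nodal solutions were obtained by bifurcation in \cite{GI}, for the Lane--Emden problem in the disc, and in \cite{KW}, with $\alpha$ as parameter. The general result for the parameter $p$ is due to Amadori \cite{A}. She proved that, for each integer $n$ in an explicit range, a global continuum of solutions with an $n$-fold symmetry bifurcates from the curve $p\mapsto u_p$.

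Her proof is the last step of a long chain. It uses the description of the Morse index by a singular Sturm--Liouville problem \cite{AGs1,AGs2}, and the limits of the corresponding eigenvalues at both ends of $(1,p_\alpha)$, computed in \cite{A1,AG3,AG2}. Those at $p_\alpha$ depend in turn on the blow-up analysis of $u_p$ as a tower of bubbles. It also uses analyticity results from \cite{AG14,DW,GI}, Dancer's formula for the index in cones \cite{D83}, and a uniqueness theorem for $p$ near $1$.

Here we prove the theorems of \cite{A} without relying on any of these results. We follow a single number $\Lambda(p)$, the top of the spectrum of a Schr\"odinger operator on a half-line. Its behaviour near $p_\alpha$ is read off the monotone energy of the Emden--Fowler equation, through the identity \eqref{id1}. The index in the cone is read off the linear equation for the angular derivative, through the identity \eqref{id2}. Besides the existence of $u_p$, we use only textbook facts on differential equations, Bessel functions and the fixed point index.

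Several ingredients are not ours. The cones were introduced by Dancer \cite{D92} in the plane and by Amadori and Gladiali \cite{AG17} in higher dimension, and the plan of detecting a change of index in them is that of \cite{D92,AG17,GI,A}. Our index lemma is the special case of Dancer's formula used in those papers; we prove it with two homotopies that are classical in the theory of positive operators \cite{Am}. The continuation argument is that of Rabinowitz \cite{R}. The limits of $\Lambda$ are known from \cite{A1,AG3,AG2,ADI}, after \cite{DIP2,DIP3} for $\alpha=0$, and only our derivation differs. It starts from the familiar fact, used for instance in \cite{FS,Le}, that the power $(p+1)/2$ of a homoclinic solution is the ground state of the linearized equation.

Section \ref{sec:stat} contains the statements. Section \ref{sec:prel} studies $\Lambda$ at the ends of $(1,p_\alpha)$, and Section \ref{sec:bif} proves the bifurcation results.

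\section{Statement of the main results}\label{sec:stat}

Let $\theta$ be the polar angle in the $(x_1,x_2)$-plane. Fix $\gamma\in(0,1)$ and let $C^{1,\gamma}_0$ be the space of functions in $C^{1,\gamma}(\overline B)$ that vanish on $\partial B$. For an integer $n\ge1$ set
\begin{align*}
X_n&=\{u\in C^{1,\gamma}_0:\ u\text{ is even and $2\pi/n$-periodic in }\theta\},\\
K_n&=\{u\in X_n:\ u\text{ is nonincreasing in }\theta\in(0,\pi/n)\}.
\end{align*}
Let $\cS^m=\{(p,u_p):1<p<p_\alpha\}$ be the curve of radial solutions with $m$ nodal zones. As in \cite{A}, $\Sigma^m_n$ is the closure in $(1,p_\alpha)\times C^{1,\gamma}_0$ of
\[
\{(p,u)\in(1,p_\alpha)\times K_n:\ u\text{ solves \eqref{H}}\}\setminus\cS^m .
\]
The \emph{branch} $\cC^m_n$ issuing from a point $(p_n,u_{p_n})\in\cS^m\cap\Sigma^m_n$ is the connected component of $\Sigma^m_n$ that contains it.

We say that $\cS^m$ \emph{bifurcates globally} for a set of integers $n$ if there are pairwise distinct points $(p_n,u_{p_n})\in\cS^m\cap\Sigma^m_n$, one for each $n$, whose branches have the following properties.
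\begin{itemize}
\item[(L)] \emph{Local property.} In some ball centred at $(p_n,u_{p_n})$, all the other elements of $\cC^m_n$ are nonradial solutions with $m$ nodal zones. One zone contains the origin and is homeomorphic to a ball, and the others are homeomorphic to spherical shells.
\item[(G)] \emph{Global property.} $\cC^m_n$ consists of positive solutions if $m=1$, and of sign-changing solutions if $m\ge2$. It contains a sequence $(p_k,u_k)$ with $\|u_k\|_{C^{1,\gamma}}\to\infty$ or $p_k\to p_\alpha$.
\item[(S)] \emph{Separation property.} If $n\ne n'$, the solutions in $\cC^m_n\cap\cC^m_{n'}$ do not depend on $\theta$. For $N=2$ they are therefore radial; in this case $\cC^m_n\cap\cC^m_{n'}$ does not meet $\cS^m$, and it contains every other curve $\cS^{m'}$ that it meets.
\end{itemize}
By (L) and (G), each $(p_n,u_{p_n})$ is a limit of nonradial solutions. Below, $[t]$ and $\lceil t\rceil$ are the floor and the ceiling of $t$.

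\begin{theorem}[Positive solutions]\label{teo:1}
Let $N\ge2$ and $\alpha>0$. Then $\cS^1$ bifurcates globally for $n=1,\dots,\lceil\alpha/2\rceil$. If $N=2$ the branches are pairwise disjoint.
\end{theorem}

For nodal solutions we need some constants. Set
\[
q=\frac{2+\alpha}2,\qquad \delta=\frac{N-2}2,\qquad b=\frac\delta q .
\]
Let $z_i(\nu)$ be the $i$-th positive zero of the Bessel function $J_\nu$. It is a continuous, strictly increasing and unbounded function of $\nu\ge0$ \cite[Chapter XV]{Wa}. So there is a unique $\beta=\beta(N,\alpha,m)\ge b$ with
\[
z_1(\beta)=z_m(b).
\]
Next let $\kappa_1=1$. Given $\kappa_i$, let a point move on the line according to
\begin{equation}\label{free}
x''-2x'+x=0,\qquad x(0)=-1,\quad x'(0)=\kappa_i ,
\end{equation}
and let $\kappa_{i+1}$ be its velocity when it reaches $x=1$. Since $x(t)=((1+\kappa_i)t-1)e^t$, this means that
\[
\log(\kappa_{i+1}-1)-\frac1{\kappa_{i+1}-1}=\log(\kappa_i+1)+\frac1{\kappa_i+1}.
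\]
This is the recursion of Ianni and Salda\~na \cite{IS}, whose constants are the numbers $2\kappa_i$. For $N=m=2$, the values $\beta\approx2.305$ and $\kappa_2=5.1869\ldots$ are the constants $\beta$ and $\kappa$ of \cite{A}; compare \cite[Theorem 1.2]{ADI}.

\begin{theorem}[Nodal solutions, $N=2$]\label{teo:2}
Let $N=2$, $\alpha\ge0$ and $m\ge2$. Then $\cS^m$ bifurcates globally for the integers $n$ with $q\beta<n<q\kappa_m$. In particular $\cS^2$ carries at least $\lceil q\kappa_2-1\rceil-[q\beta]$ nonradial bifurcation points.
\end{theorem}

The case $m=2$ is the one treated in \cite{A}. An extension to $m\ge3$ was anticipated in \cite{A,ADI}, and here it takes no extra work.

\begin{theorem}[Nodal solutions, $N\ge3$]\label{teo:3}
Let $N\ge3$, $\alpha\ge0$ and $m\ge2$. Then $\cS^m$ bifurcates globally for $n=2+[\alpha/2],\dots,n^m_\alpha$, where
\[
n^m_\alpha=\lceil q\beta-N/2\rceil\ge2(m-1)+[\alpha(m-1)] .
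\]
In particular $\cS^m$ carries at least $2m-3+[\alpha(m-1)]-[\alpha/2]$ nonradial bifurcation points.
\end{theorem}

These statements contain Theorems 2.1--2.4 of \cite{A}, the last of which is Theorem \ref{teo:3} with $\alpha=0$. As there, an overlap of branches along solutions independent of $\theta$ is not excluded when $N\ge3$. For $N=2$, \cite{A} allows two branches to share isolated points of $\cS^m$, and (S) rules this out. For nodal solutions \cite{A} also lists a third alternative in (G), with $p_k\to1$. It can be dropped, because $p_k\to1$ forces $\|u_k\|_\infty\to\infty$. Remark \ref{rem:p1} gives the finer information available at that end.

\section{Preliminaries on the first singular eigenvalue}\label{sec:prel}

From now on $N$, $\alpha$ and $m$ are fixed. For $1\le p<p_\alpha$ let $U$ solve
\[
U''+\frac{N-1}rU'+r^\alpha|U|^{p-1}U=0,\qquad U(0)=1,\quad U'(0)=0,
\]
and let $R=R_p$ be its $m$-th zero. The zeros are simple, so both $U$ and $R$ depend continuously on $p$, up to $p=1$. By scaling, $u_p(r)=R^{2q/(p-1)}U(Rr)$. The potential of the equation linearized at $u_p$ is
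\[
a_p(r)=p\,r^\alpha|u_p(r)|^{p-1}=p\,R^{2q}r^\alpha|U(Rr)|^{p-1},
\]
and the last expression makes sense for $p=1$ too. With $s=\log r$ and $W_p(s)=r^2a_p(r)$, define
\begin{equation}\label{Lambda}
\Lambda(p)=\sup\Big\{\int_{-\infty}^0\big(W_p\psi^2-\psi'^2\big)ds:\ \psi\in H^1_0(-\infty,0),\ \|\psi\|_{L^2}=1\Big\}.
\end{equation}
(The first singular eigenvalue of \cite{A} is $(\delta^2-\Lambda)/q^2$.) We have $0\le W_p\le Ce^{2s}$, locally uniformly in $p$. Hence $\Lambda\ge0$, and if $\Lambda>0$ the supremum is attained at a positive solution of $\psi''+W_p\psi=\Lambda\psi$.

\begin{lemma}\label{lem:p1}
$\Lambda$ is continuous on $[1,p_\alpha)$, and $\Lambda(1)=q^2\beta^2$.
\end{lemma}

\begin{proof}
The map $p\mapsto W_p$ is continuous in $L^1$ by dominated convergence. Almost maximizing functions in \eqref{Lambda} are bounded in $H^1$, hence in $L^\infty$, locally uniformly in $p$. This gives continuity.

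For $p=1$, $U$ is a multiple of $r^{-\delta}J_b(r^q/q)$. So $W_1=q^2z^2e^{2qs}$ with $z=z_m(b)$, and
\begin{equation}\label{bessel}
\psi(s)=J_\nu(ze^{qs})\quad\text{solves}\quad\psi''+W_1\psi=q^2\nu^2\psi .
\end{equation}
For $\nu=\beta$ this solution is positive on $(-\infty,0)$, whence $\Lambda(1)\le q^2\beta^2$. Equality holds because either $\beta=0$ or $\psi\in H^1_0(-\infty,0)$.
\end{proof}

To study the other end we use the Emden--Fowler transformation. Put
\[
\sigma=\frac{2q}{p-1},\qquad d=\frac{N-2}\sigma\in[0,2),\qquad \ell=\frac{p+1}2 ,
\]
and note that $\sigma(\ell-1)=q$. Write
\[
u_p(r)=\sigma^{2/(p-1)}r^{-\sigma}y(\tau),\qquad \tau=L+\sigma\log r,
\]
where $L$ is chosen so that $e^{-\tau}y(\tau)\to1$ as $\tau\to-\infty$. Then $(e^{-\tau}y)'\to0$ as $\tau\to-\infty$, $L$ is the $m$-th zero of $y$, and
\begin{equation}\label{EF}
y''=(2-d)y'+(d-1)y-|y|^{p-1}y .
\end{equation}
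Since $W_p=\sigma^2p|y|^{p-1}$, we have $\Lambda=\sigma^2\mu$, where $\mu$ is defined as in \eqref{Lambda} with the potential $p|y|^{p-1}$ on $(-\infty,L)$. The energy
\[
E=\frac{y'^2}2-\frac{d-1}2\,y^2+\frac{|y|^{p+1}}{p+1}\qquad\text{satisfies}\qquad E'=(2-d)y'^2,\quad E(-\infty)=0 .
\]
So $E>0$. At a critical point of $y$ this gives $y\neq0$ and $|y|^{p-1}>d-1$, hence $yy''<0$. Thus $y$ has exactly one critical point in each nodal interval. We call these points $\tau_1<\dots<\tau_m$.

Where $y\ne0$ set
\[
\zeta=\frac{y'}y,\qquad G=\frac{2E}{y^2}=\zeta^2-(d-1)+\frac{|y|^{p-1}}\ell,\qquad \Psi=|y|^\ell .
\]
We have $\Psi'=\ell\zeta\Psi$ and $\zeta'=(2-d)\zeta+(d-1)-|y|^{p-1}-\zeta^2$. Computing $\Psi''=(\ell\zeta'+\ell^2\zeta^2)\Psi$ and expressing $\zeta^2$ through $G$, we obtain our first identity:
\begin{equation}\label{id1}
\Psi''-(2-d)\Psi'+p|y|^{p-1}\Psi=\big(\ell^2(d-1)+\ell(\ell-1)G\big)\Psi .
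\end{equation}
Multiply it by $\Psi$ and integrate over the last nodal interval $I$. The functions $\Psi$ and $\Psi'$ vanish at the ends of $I$, so the term $\Psi\Psi'$ drops out and
\begin{equation}\label{lower}
\mu\ge\ell^2(d-1)+\ell(\ell-1)\inf_IG .
\end{equation}

\begin{proposition}\label{prop:N3}
If $N\ge3$, then $\Lambda(p)\to(q+\delta)^2$ as $p\to p_\alpha$.
\end{proposition}

\begin{proof}
As $p\to p_\alpha$ we have $d\to2$ and $\sigma\ell=q+\sigma\to q+\delta$. So we must show that $\mu-\ell^2\to0$.

As long as $E\le1$, the functions $y$ and $y'$ are bounded uniformly for $p$ near $p_\alpha$. Since $y$ has only $m+1$ intervals of monotonicity in $(-\infty,L)$, the integral of $y'^2$ is bounded as well, and $E\le C(2-d)$. Hence, for $p$ near $p_\alpha$, $E$ does not reach $1$ on $(-\infty,L]$, and it tends to $0$ uniformly there.

By \eqref{lower}, $\mu\ge\ell^2(d-1)>0$. Let $\phi>0$ be the corresponding eigenfunction, normalized by $\max\phi=\phi(\tau_p)=1$. From $\phi''(\tau_p)\le0$ we get $\mu\le p|y(\tau_p)|^{p-1}$. So $\mu$ is bounded and $y(\tau_p)$ stays away from $0$.

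Every sequence $p\to p_\alpha$ thus has a subsequence along which $\mu\to\bar\mu$ and $y(\tau_p+\cdot)\to Y$ locally uniformly on $\R$. Here $Y\not\equiv0$ solves $Y''=Y-|Y|^{p_\alpha-1}Y$ with zero energy. So $Y$ is a homoclinic solution: it never vanishes, and it decays exponentially together with $Y'$. In particular $L-\tau_p\to\infty$, and $\phi(\tau_p+\cdot)$ converges to a solution of
\[
\Phi''+p_\alpha|Y|^{p_\alpha-1}\Phi=\bar\mu\,\Phi\quad\text{on }\R,\qquad 0\le\Phi\le\Phi(0)=1 .
\]
Let $\bar\ell=(p_\alpha+1)/2$. By \eqref{id1} with $d=2$ and $G=0$, the function $|Y|^{\bar\ell}$ solves the same equation with $\bar\ell^2$ in place of $\bar\mu$. Integration by parts gives $(\bar\mu-\bar\ell^2)\int_\R\Phi|Y|^{\bar\ell}=0$, that is, $\bar\mu=\bar\ell^2$.
\end{proof}

In the plane a lower bound is all we need. The idea is that, for large $p$, $y$ moves almost as in \eqref{free} between two walls at $\pm1$, and loses no energy when it bounces.

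\begin{proposition}\label{prop:N2}
If $N=2$, then $\liminf_{p\to\infty}\Lambda(p)\ge q^2\kappa_m^2$.
\end{proposition}

\begin{proof}
Now $d=0$ and $2E=y'^2+y^2+|y|^{p+1}/\ell$. We first prove by induction that
\begin{equation}\label{energy}
\liminf_{p\to\infty}2E(\tau_i)\ge1+\kappa_i^2,\qquad i=1,\dots,m .
\end{equation}
The function $w=e^{-\tau}y$ solves $w''=-e^{(p-1)\tau}|w|^{p-1}w$. As long as $w>0$ and $\tau\le0$, two integrations give
\[
0\le-w'\le(p-1)^{-1},\qquad 0\le1-w\le(p-1)^{-2}.
\]
Hence $\tau_1>0$ for large $p$, and $y(0),y'(0)\to1$. So $2E(0)\to2$, and \eqref{energy} holds for $i=1$ because $E$ increases.

For large $p$ and $\tau\ge0$ we thus have $2E\ge3/2$, so that $y'\ne0$ whenever $|y|\le1$. Therefore, between $\tau_i$ and $\tau_{i+1}$, the function $x=(-1)^iy$ increases through the whole interval $[-1,1]$. Taking $x$ as the variable there,
\[
\frac{dE}{dx}=2\sqrt{2E-x^2-|x|^{p+1}/\ell}\ \ge\ 2\sqrt{2E-x^2}-2\ell^{-1/2}.
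\]
The energy $\bar E=(x'^2+x^2)/2$ of the motion \eqref{free} solves $d\bar E/dx=2\sqrt{2\bar E-x^2}$, and $2\bar E$ goes from $1+\kappa_i^2$ at $x=-1$ to $1+\kappa_{i+1}^2$ at $x=1$. The right-hand side of this equation is Lipschitz continuous on $\{2\bar E\ge3/2,\ |x|\le1\}$. By Gronwall's lemma and the monotonicity of $E$, \eqref{energy} for $i$ implies \eqref{energy} for $i+1$.

Next,
\[
G'=4\zeta^2-2\zeta G=-2\zeta\big((\zeta-1)^2+|y|^{p-1}/\ell\big),
\]
so the minimum of $G$ on $I$ is
\[
G(\tau_m)=1+\frac{|y(\tau_m)|^{p-1}}\ell=\frac{2E(\tau_m)}{y(\tau_m)^2}.
\]
If $G(\tau_m)$ stays bounded along a sequence $p\to\infty$, the first expression gives $\limsup|y(\tau_m)|\le1$ along it. Then the second one and \eqref{energy} show that $\liminf_{p\to\infty} G(\tau_m)\ge1+\kappa_m^2$. Finally \eqref{lower} reads $\Lambda\ge-(\sigma\ell)^2+q\,\sigma\ell\,G(\tau_m)$, and $\sigma\ell\to q$.
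\end{proof}

We close the section with a classical interlacing property, also used in \cite{A}.

\begin{lemma}\label{lem:bessel}
If $m\ge2$, then $\beta>b+2(m-1)$. For every $m\ge1$, $J_\nu(z_m(b))\ne0$ when $b<\nu\le b+2$.
\end{lemma}

\begin{proof}
At a positive zero $x$ of $J_\nu$ the recurrence relations give $J_{\nu+2}(x)=-2(\nu+1)J_\nu'(x)/x$. So $J_{\nu+2}$ vanishes between any two consecutive zeros of $J_\nu$, and $z_i(\nu+2)<z_{i+1}(\nu)$. By iteration $z_1(b+2(m-1))<z_m(b)=z_1(\beta)$, which is the first claim. The second follows from $z_{m-1}(\nu)\le z_{m-1}(b+2)<z_m(b)<z_m(\nu)$, where only the last inequality is needed if $m=1$.
\end{proof}

\section{Global bifurcation}\label{sec:bif}

The solutions of \eqref{H} are the fixed points of
\[
T(p,u)=(-\Delta)^{-1}\big(|x|^\alpha|u|^{p-1}u\big).
\]
By elliptic regularity, $T$ is a compact continuous map into $C^{1,\gamma}_0$ on bounded sets of $u$ and compact sets of $p$. It is differentiable in $u$, with derivative continuous in $(p,u)$.

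Fix $n\ge1$. Let $\Omega=\{x\in B:0<\theta<\pi/n\}$ and $D=-\partial_\theta=x_2\partial_1-x_1\partial_2$. If $u\in X_n$, then $Du=0$ on $\partial\Omega$, and $u\in K_n$ means that $Du\ge0$ in $\Omega$. Since $T$ commutes with orthogonal transformations, it preserves $X_n$ and
\begin{equation}\label{DT}
DT(p,u)=(-\Delta)^{-1}\big(p|x|^\alpha|u|^{p-1}Du\big).
\end{equation}
The maximum principle in $\Omega$ then shows that $T(p,\cdot)$ maps $K_n$ into itself. It also preserves the subspace $X_*\subset K_n$ of functions independent of $\theta$.

Let $\lambda(p,u)$ be the first Dirichlet eigenvalue of $-\Delta-p|x|^\alpha|u|^{p-1}$ in $\Omega$. It is continuous in $(p,u)$.

\begin{lemma}\label{lem:sign}
If $\Lambda(p)<(n+\delta)^2$, then $\lambda(p,u_p)>0$. If $\Lambda(p)>(n+\delta)^2$, then $\lambda(p,u_p)<0$.
\end{lemma}

\begin{proof}
Write $v\in C_c^\infty(\Omega)$ as $r^{-\delta}\psi(s,\omega)$, with $\omega=x/|x|$. Then
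\[
\int_\Omega\big(|\nabla v|^2-a_pv^2\big)dx=\iint\big(\psi_s^2-W_p\psi^2+|\nabla_\omega\psi|^2+\delta^2\psi^2\big)ds\,d\omega .
\]
The spherical harmonic $\operatorname{Im}(\omega_1+i\omega_2)^n$ is positive in $\{0<\theta<\pi/n\}$ and vanishes on the boundary of this set. So it is its first Dirichlet eigenfunction, with eigenvalue $(n+\delta)^2-\delta^2$. Hence the infimum of the integral above, under the constraint $\iint\psi^2=\int v^2/|x|^2=1$, equals $(n+\delta)^2-\Lambda(p)$. Both claims follow, since $|x|\le1$.
\end{proof}

We call $n$ \emph{admissible} if $\Lambda(p)-(n+\delta)^2$ is positive for all $p$ near one end of $(1,p_\alpha)$, and negative for all $p$ near the other. Let
\[
Z_n=\{p\in(1,p_\alpha):\Lambda(p)=(n+\delta)^2\},
\]
and let $\widehat Z_n$ be the union of $Z_n$ and of the set of $p$ for which $-\Delta v=a_pv$ has a nonzero solution in $X_*$.

\begin{lemma}\label{lem:discrete}
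If $n$ is admissible, then $\widehat Z_n$ is locally finite in $(1,p_\alpha)$ and $Z_n$ is finite. If $N=2$, then $\widehat Z_n=Z_n$.
\end{lemma}

\begin{proof}
For an integer $j\ge0$ let $F_j(p)=\chi(1)$, where
\begin{equation}\label{chi}
\chi''+\frac{N-1+2j}r\chi'+a_p\chi=0,\qquad\chi(0)=1,\quad\chi'(0)=0 .
\end{equation}
The function $\psi=r^{j+\delta}\chi$ spans the solutions of $\psi_{ss}+W_p\psi=(j+\delta)^2\psi$ that are bounded as $s\to-\infty$. Hence $F_n=0$ on $Z_n$. Likewise $F_j(p)=0$ if a solution $v\in C^{1,\gamma}_0$ of $-\Delta v=a_pv$ has a nonzero component along the spherical harmonics of degree $j$. Moreover, for $j\ge1$,
\begin{equation}\label{Fj}
F_j(p)=0\quad\Longrightarrow\quad(j+\delta)^2\le\Lambda(p),
\end{equation}
so that locally in $p$ only finitely many $j$ matter.

\emph{The relevant functions $F_j$ are not identically zero.} For $j=0$, $\chi$ is a multiple of $ru_p'+\sigma u_p$, so $F_0$ never vanishes. If $N=2$, $X_*$ consists of radial functions, and therefore $\widehat Z_n=Z_n$. In this case only $F_n$ matters, and $F_n\not\equiv0$ by \eqref{Fj} and admissibility. Let $N\ge3$. If $j>q$, then $F_j\ne0$ near $p_\alpha$ by \eqref{Fj} and Proposition \ref{prop:N3}. If $1\le j\le q$, then by \eqref{bessel} the limit of $F_j$ as $p\to1$ is a nonzero multiple of $J_{b+j/q}(z_m(b))$, which is not $0$ by Lemma \ref{lem:bessel}.

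\emph{Each $F_j$ is real analytic on $(1,p_\alpha)$.} After rescaling, $F_j(p)=\chi(R_p)$, where now $\chi$ solves \eqref{chi} with $pr^\alpha|U|^{p-1}$ in place of $a_p$. For $p$ near a given $p_0$, we follow $(r,U,U',\chi,\chi')$ from $r=0$ to the $m$-th zero of $U$, in finitely many stretches.

On a short interval $[0,r_0]$, the successive approximations for the integral equations of $U$ and $\chi$ keep $|U-1|\le1/2$ and converge uniformly for complex $p$ near $p_0$. So the data at $r_0$ are analytic in $p$. On a later stretch where $U\ne0$, the system is analytic. Near a zero of $U$, on a stretch $|U|\le\eta$ with $\eta$ so small that $U'\ne0$, take $U$ as the independent variable. The nonsmooth terms $|U|^{p-1}$ and $|U|^{p-1}U$ become coefficients, continuous in $U$ and holomorphic in $p$ for $\operatorname{Re}p>1$, and the system is analytic in the unknowns $(r,U',\chi,\chi')$. Successive approximations show again that the final data are analytic in the initial data and in $p$. The radii where $|U|$ reaches $\eta$ are analytic by the implicit function theorem, and the last stretch ends at $U=0$. Thus $F_j$ is a composition of analytic maps.

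It follows that $\widehat Z_n$ is locally finite. Since $Z_n$ stays away from both ends of $(1,p_\alpha)$, it is finite.
\end{proof}

We use the fixed point index of compact maps of the closed convex set $K_n$ into itself \cite[\S11]{Am}. It assigns an integer to each compact, relatively open subset of the fixed point set. It is additive and vanishes on the empty set. It is constant on the slices of a compact, relatively open set of fixed points of a compact homotopy. For a map with values in $X_*$ it equals the Leray--Schauder index in $X_*$, which is $\pm1$ at a nondegenerate fixed point. We write $\ind_p$ for the index of $T(p,\cdot)$.

\begin{lemma}\label{lem:index}
If $p\notin\widehat Z_n$, then $(p,u_p)\notin\Sigma^m_n$ and
\[
\ind_p(u_p)=\begin{cases}\pm1&\text{if }\Lambda(p)<(n+\delta)^2,\\ 0&\text{if }\Lambda(p)>(n+\delta)^2.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $P:X_n\to X_*$ be the average in $\theta$, and let $e=(-\Delta)^{-1}\operatorname{Re}(x_1+ix_2)^n$. Then $g=-\Delta De=n\operatorname{Im}(x_1+ix_2)^n$ is positive in $\Omega$, and $e\in K_n$. For $t,\varepsilon\in[0,1]$ the map
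\[
H_{t,\varepsilon}=t\,T(p,\cdot)+(1-t)\,PT(p,\cdot)+\varepsilon e
\]
sends $K_n$ into itself. Let $u\in K_n$ be a fixed point and $a=p|x|^\alpha|u|^{p-1}$. By \eqref{DT}, the function $v=Du$ belongs to $H^1_0(\Omega)$, is nonnegative in $\Omega$, and solves $-\Delta v=tav+\varepsilon g$. Testing with the eigenfunction $\varphi>0$ of $\lambda(p,u)$, we obtain our second identity, valid for every $p$:
\begin{equation}\label{id2}
\lambda(p,u)\int_\Omega v\varphi+(1-t)\int_\Omega av\varphi=\varepsilon\int_\Omega g\varphi .
\end{equation}

By Lemma \ref{lem:sign} and the implicit function theorem in $X_*$, the point $(p,u_p)$ has a neighbourhood in which $\lambda$ has a constant strict sign and all solutions in $X_*$ lie on $\cS^m$. We work in this neighbourhood. For $t=1$ and $\varepsilon=0$, \eqref{id2} shows that every solution in $K_n$ belongs to $X_*$. Hence $(p,u_p)\notin\Sigma^m_n$.

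Suppose $\lambda>0$, and take $\varepsilon=0$. Then \eqref{id2} gives $v=0$ for every $t$. So $u\in X_*$, $u=T(p,u)$, and $u=u_p$. Thus $\ind_p(u_p)$ equals the index of $H_{0,0}=PT(p,\cdot)$. This map takes values in $X_*$ and coincides there with $T(p,\cdot)$, so its index at $u_p$ is $\pm1$.

Suppose $\lambda<0$, and take $t=1$. Then \eqref{id2} forces $\varepsilon=0$ and $v=0$, so $u=u_p$. Thus $\ind_p(u_p)$ equals the index of $H_{1,1}$, which has no fixed point in the neighbourhood.
\end{proof}

\begin{proposition}\label{prop:bif}
The curve $\cS^m$ bifurcates globally for the set of admissible integers $n$.
\end{proposition}

\begin{proof}
Fix an admissible $n$, and write $\Sigma=\Sigma^m_n$ and $\cS=\cS^m$. The set of all solutions in $(1,p_\alpha)\times K_n$ is $\Sigma\cup\cS$. Its closed bounded subsets are compact as long as $p$ stays in a compact subset of $(1,p_\alpha)$.

\emph{A noncompact branch.} We claim that, for some $p_n\in Z_n$, the point $(p_n,u_{p_n})$ lies in a noncompact component of $\Sigma$. Suppose not. In a locally compact metric space, every compact component has a compact open neighbourhood \cite[Chapter I]{Wh}. Since $Z_n$ is finite, there is a compact, relatively open set $\cA\subset\Sigma$, possibly empty, which contains all the points $(p,u_p)\in\Sigma$ with $p\in Z_n$. Let $\cA_p$ be its slice at $p$, and put
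\[
h(p)=\ind_p(\cA_p)+\ind_p(u_p),\qquad p\notin\widehat Z_n .
\]
Take any $p_0\in(1,p_\alpha)$, and a compact interval $J$ around $p_0$ that contains no other point of $\widehat Z_n$. By Lemma \ref{lem:index}, over $J$ the sets $\cS$ and $\Sigma$ can meet only at $(p_0,u_{p_0})$. There are two cases.
\begin{itemize}
\item $(p_0,u_{p_0})\notin\Sigma\setminus\cA$. Over $J$, the compact set $\cA\cup\cS$ is open in the set of solutions, its complement being the closed set $\Sigma\setminus\cA$. So $h$ is constant on $J\setminus\{p_0\}$.
\item $(p_0,u_{p_0})\in\Sigma\setminus\cA$. Over $J$, the set $\cA$ misses $\cS$, so it is open in the set of solutions and $\ind_p(\cA_p)$ is constant. Moreover $p_0\notin Z_n$, so by Lemma \ref{lem:index} the parity of $\ind_p(u_p)$ is constant on $J\setminus\{p_0\}$.
\end{itemize}
Hence the parity of $h$ is constant. But $\cA_p$ is empty near both ends of $(1,p_\alpha)$, so by Lemma \ref{lem:index} and admissibility $h=0$ near one end and $h=\pm1$ near the other. This contradiction proves the claim. The exponents $p_n$ are distinct because $\Lambda(p_n)=(n+\delta)^2$.

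\emph{Property} (L). The zeros of $u_{p_n}$ in $(0,1]$ are simple. If $u\in C^{1,\gamma}_0$ is close to $u_{p_n}$, then $\partial_ru\ne0$ in thin shells around the nodal spheres, $\partial B$ included, and elsewhere $u$ has the sign of $u_{p_n}$. So the zero set of $u$ in $B$ consists of $m-1$ disjoint radial graphs over the sphere, and the nodal zones are as stated. If moreover $(p,u)\in\cC^m_n$ and $u$ is radial, then $u=u_p$, and $p\in\widehat Z_n$ by Lemma \ref{lem:index}. In a small ball this forces $p=p_n$, by Lemma \ref{lem:discrete}.

\emph{Property} (G). A solution $u\not\equiv0$ satisfies $|u|\le\|u\|_\infty^p(1-|x|^2)/(2N)$ by the maximum principle, and therefore
\begin{equation}\label{apriori}
\|u\|_\infty^{p-1}\ge2N .
\end{equation}
So the branch contains no trivial solution. Among nontrivial solutions, the positive ones form a closed set by the strong maximum principle and an open set by Hopf's lemma, and so do the negative ones. The statement on signs follows by connectedness. Since the branch is closed and not compact, it contains a sequence with $\|u_k\|_{C^{1,\gamma}}\to\infty$, or $p_k\to p_\alpha$, or $p_k\to1$. By \eqref{apriori}, the third case implies the first.

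\emph{Property} (S). Let $n<n'$ and $u\in K_n\cap K_{n'}$. As a function of $\theta$, $u$ is monotone on $[0,\pi/n]$ and has the period $2\pi/\operatorname{lcm}(n,n')\le\pi/n$. So it is constant. If $N=2$, a point $(p,u_p)\in\cS^m$ common to the two branches would have $p\in Z_n\cap Z_{n'}$ by Lemmas \ref{lem:discrete} and \ref{lem:index}, and this set is empty. Finally, for $m'\ne m$ the curve $\cS^{m'}$ is a connected subset of $\Sigma^m_n$ and of $\Sigma^m_{n'}$, so a branch that meets it contains it.
\end{proof}

It only remains to find the admissible integers.

\begin{proof}[Proof of Theorem \ref{teo:1}]
For $m=1$ we have $\beta=b$, so $\Lambda(1)=\delta^2$ by Lemma \ref{lem:p1}. By Propositions \ref{prop:N3} and \ref{prop:N2}, $\liminf_{p\to p_\alpha}\Lambda\ge(q+\delta)^2$ in every dimension. Hence $n$ is admissible if $0<n<q$, that is, if $1\le n\le\lceil\alpha/2\rceil$. For $N=2$, a point common to two branches would be radial and positive. It would then lie on $\cS^1$, which (S) excludes.
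\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:2}]
Here $\delta=0$. By Lemma \ref{lem:p1} and Proposition \ref{prop:N2}, every integer $n$ with $q\beta<n<q\kappa_m$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:3}]
By Lemma \ref{lem:p1} and Proposition \ref{prop:N3}, $n$ is admissible if $q<n<q\beta-\delta$, that is, if $2+[\alpha/2]\le n\le n^m_\alpha$. Lemma \ref{lem:bessel} gives $q\beta-\delta>(2+\alpha)(m-1)$, and the lower bound for $n^m_\alpha$ follows.
\end{proof}

\begin{remark}\label{rem:p1}
Near $p=1$ the natural measure of size is $M=\|u\|_\infty^{p-1}$. Suppose that $(p_k,u_k)\in\cC^m_n$, $p_k\to1$ and $M_k$ is bounded. The functions $v_k=u_k/\|u_k\|_\infty$ satisfy $v_k=M_kT(p_k,v_k)$. So along a subsequence $M_k\to M$, and $v_k$ converges in $C^{1,\gamma}_0$ to an eigenfunction $v\in K_n$ of $-\Delta v=M|x|^\alpha v$. This is the normalized form of the third alternative in \cite{A}.

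For $m=1$ it cannot occur. Indeed $M$ would be the first eigenvalue of this problem. By the definition of $\Sigma^1_n$, and since positivity is an open condition, we may take $u_k$ nonradial after a small perturbation. Then some angular derivative $(x_i\partial_j-x_j\partial_i)u_k$ is a nonzero solution of the linearized problem. It has zero mean on spheres, so it is orthogonal to the first eigenfunction. The second eigenvalue would then be at most $p_kM_k\to M$, which is impossible.
\end{remark}

\end{document}
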